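\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\B}{\mathbb{B}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\one}{\mathbf{1}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title{Sharp prophet inequalities for discounted, multidimensional and dependent partial sums}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We compare the expected supremum of a reward driven by partial sums with the value of optimally stopping it. For a random walk in any dimension, any non-negative sublinear reward and any non-increasing discount sequence, the former is at most $3$ times the latter. No moment or drift condition is needed. The constant $3$ is best possible, both for normed sums $S_n^+/a_n$ on the line and for undiscounted walks in $\R^3$. For real steps with arbitrary laws and dependence, where the comparison is with the largest value of a restarted problem, the best constant is $3.0237\ldots$. This is also the best constant for subadditive functionals of an iid sequence. We obtain the best constants for all powers $p\geq1$ as well.
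\end{abstract}

\section{Introduction}\label{sec_intro}

Let $\xi_1,\xi_2,\ldots$ be random elements of a separable Banach space $\B$, with natural filtration $(\mathcal{F}_n)_{n\geq0}$ and partial sums $S_0=0$, $S_n=\xi_1+\cdots+\xi_n$. Given a continuous function $G:\B\to[0,\infty)$ and numbers $d_0\geq d_1\geq\cdots\geq0$, define the rewards
\[ Y_n=d_nG(S_n)\quad\text{for $n\geq0$},\qquad Y_\infty=0, \]
and put
\[ M=\sup_{n\geq0}Y_n,\qquad V=\sup_\tau\E[Y_\tau], \]
where $\tau$ runs over all stopping times, finite or not. A prophet who sees the whole path earns $\E[M]$, whereas a gambler who sees one step at a time earns $V$. We look for the smallest constant $C$ in the prophet inequality
\begin{equation}\label{eq_main}
\E[M]\leq C\,V .
\end{equation}

The problem is well understood for a real random walk with $G(x)=x^+$ and $d_n\equiv1$. There the walk starts afresh at each new maximum, so that $M$ is a geometric sum of iid ladder heights. General discounting destroys this renewal structure. So does a second dimension, since the direction in which the supremum will be attained is not known in advance. In both cases the chance of a further record depends on the past, and it may go up as well as down. Our main result is that for iid steps and sublinear $G$ the best constant is nevertheless explicit: it equals $3$. A second result gives the best constant for real steps with no assumption on their joint law.

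Several familiar problems are of this form. The choice $d_n=1/a_n$ gives the stopping problem for normed sums, and $d_n=\one_{\{n\leq N\}}$ gives a finite horizon. The choice $G(x)=(\max_ix_i)^+$ describes an investor who follows many correlated assets and may cash in the gain on one of them. Then \eqref{eq_main} compares a lookback contract with an American one, uniformly in the number of assets.

Prophet inequalities go back to Krengel, Sucheston and Garling \cite{KS78}, who found the constant $2$ for independent non-negative rewards; see \cite{HK92} for a survey. For real random walks with negative mean, $G(x)=x^+$ and $d_n\equiv1$, the best constant is $e$, by the work of Darling, Liggett and Taylor \cite{DLT72}. For a finite horizon, Wittmann \cite{Wittmann95} showed that the gambler can secure the fraction $0.317$, which corresponds to $C\approx3.15$. We quote this from Kleer, van Leeuwaarden and Noordenbos \cite{KLN26}, who describe it as the best available bound and note that it is not known to be tight. Their own results concern a gambler who knows the step law only through samples. Both of our constants are below Wittmann's and apply to larger classes. Smaller constants are known under extra assumptions: $2-1/N$ for $N$ centred iid real steps \cite{Klass89}, $2$ for increasing convex functions of centred independent real sums \cite{CK97}, both without discounting, and $2$ for averages of independent non-negative variables \cite{Hill86}. We know of no earlier determination of the best constant for general discounting of a random walk, or for multidimensional walks with drift.

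We need some notation and one standard fact. A \emph{word} is an element $w$ of the disjoint union of the spaces $\B^n$, $n\geq0$. We write $|w|$ for its length, $s(w)$ for the sum of its letters and
\[ F(w)=d_{|w|}G(s(w)). \]
With $\xi_{m:n}=(\xi_m,\ldots,\xi_n)$ we then have $Y_n=F(\xi_{1:n})$. Fix regular conditional laws of $\xi_{n+1}$ given $\xi_{1:n}$, taking the marginal laws if the steps are independent. They make $(\xi_{1:n})_{n\geq0}$ a Markov chain on words, and we write $\P_w$ for the law of the sequence continued from $w$. For a Borel function $H\geq0$ on words, let
\[ \widehat H(w)=\sup_{\tau\geq|w|}\E_w[H(\xi_{1:\tau});\tau<\infty]. \]
Then $\widehat H$ is the increasing limit of the finite horizon values
\begin{equation}\label{eq_rec}
H_0=H,\qquad H_{k+1}(w)=\max\big\{H(w),\E_w[H_k(\xi_{1:|w|+1})]\big\}.
\end{equation}
In particular $\widehat H$ is a $[0,\infty]$-valued Borel function, $\widehat H\geq H$, and
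\begin{equation}\label{eq_exc}
\E_w[\widehat H(\xi_{1:\tau});\tau<\infty]\leq\widehat H(w)\quad\text{for every stopping time $\tau\geq|w|$}
\end{equation}
(see \cite[Chapter 2]{Shiryaev08}).

The plan is as follows. In Section \ref{sec_main} we rewrite the prophet's value in terms of a Markov jump process, and then state and discuss the two theorems. They are proved in Section \ref{sec_proofs}. Section \ref{sec_exam} applies them to normed sums, to the best of several walks, to subadditive processes and to bounded rewards.

\section{Main results and discussion}\label{sec_main}

We first run the successive records of $Y$ on a new clock, chosen so that the sequence of records ends at rate one. No assumption on the steps is needed for this.

Let $\mathcal{Z}$ be the set of finite lists $z=(w_1,\ldots,w_j)$ of words, which we call \emph{blocks}. Write $\bar z$ for the concatenation $w_1\cdots w_j$ and $o$ for the empty list. Under $\P_{\bar z}$ let
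\[ R=\inf\{n>|\bar z|:Y_n>F(\bar z)\}. \]
Fix $\beta\in(0,1)$, and for Borel $\phi:\mathcal{Z}\to[0,\infty]$ define
\begin{equation}\label{eq_K}
K\phi(z)=\beta\,\E_{\bar z}\big[\phi(w_1,\ldots,w_j,\xi_{|\bar z|+1:R});R<\infty\big],\qquad h(z)=1-K1(z).
\end{equation}
Thus $K$ appends the block of steps that leads to the next record. The only purpose of $\beta$ is to ensure that $h\geq1-\beta>0$.

Let $Z=(Z_t)_{t\geq0}$ be the right-continuous Markov jump process on $\mathcal{Z}$ with rate kernel $K(z,\cdot)/h(z)$. Its total jump rate
\[ q(z)=\frac{1-h(z)}{h(z)} \]
is bounded, so it does not explode. We write $\mathbf{E}_z$ for expectation when $Z_0=z$, and set
\[ m_\beta(t)=\mathbf{E}_o[F(\bar Z_t)]\quad\text{for $t\geq0$}. \]
Finally let $0=\rho_0<\rho_1<\cdots$ be the strict record times of $Y$, and let $J=\sup\{j:\rho_j<\infty\}$.

\begin{lemma}\label{lem_clock}
Let $Z_0=o$ and let $T$ be a standard exponential variable independent of $Z$. Let $\nu$ be independent of the steps, with $\P(\nu\geq j)=\beta^j$ for $j\geq0$. Then $\bar Z_T$ has the same law as $\xi_{1:\rho_{J\wedge\nu}}$. Consequently
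\begin{equation}\label{eq_clock}
\E[M]=\lim_{\beta\uparrow1}\int_0^\infty e^{-t}m_\beta(t)\dd t.
\end{equation}
\end{lemma}

\begin{proof}
Consider the discrete time chain that starts at $o$ and, when at $z$, halts with probability $h(z)$ and otherwise moves according to $K(z,\cdot)$. By the strong Markov property at the record times, its final state has the law of the list of the first $J\wedge\nu$ blocks between records.

When $Z$ is at $z$ and $T$ has not yet occurred, $T$ precedes the next jump with probability $1/(1+q(z))=h(z)$. A jump into a set $A$ comes first with probability $K(z,A)/\big(h(z)(1+q(z))\big)=K(z,A)$. By lack of memory, $Z_T$ therefore has the law of the same final state. This proves the first claim.

Hence the integral in \eqref{eq_clock} equals $\E[Y_{\rho_{J\wedge\nu}}]$. Since $Y_{\rho_{J\wedge j}}\uparrow M$ as $j\to\infty$, and $\nu$ can be coupled to increase to $\infty$ as $\beta\uparrow1$, monotone convergence gives \eqref{eq_clock}.
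\end{proof}

\begin{remark}
Measuring a last time on its own hazard scale is a classical idea. For a continuous time version, in which the compensator of the time of the maximum yields a standard exponential variable, see \cite{Azema72,NY06}. What we use below is that $Z$ is Markov and remembers its blocks.
\end{remark}

For the first theorem we fix $p\geq1$ and assume that
\begin{equation}\label{eq_G}
G\text{ is convex and }G(\alpha x)\geq\alpha^pG(x)\text{ for all $x\in\B$ and $\alpha\in(0,1]$.}
\end{equation}
The main example is $G=f^p$, where $f\geq0$ is continuous and sublinear, i.e. convex and positively homogeneous. On the steps we impose either of the following:
\begin{enumerate}
\item[(A1)] they are iid;
\item[(A2)] they are independent and integrable, with mean zero.
\end{enumerate}

The constants come from minimising one expression, first over the reals and then over the integers. For $t\geq0$ let
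\[ g(t)=\min_{r\in[1,\infty)}re^{t/r}=\begin{cases}e^t&\text{if $t\leq1$,}\\ et&\text{if $t\geq1$,}\end{cases}\qquad g_*(t)=\min_{k\in\{1,2,\ldots\}}ke^{t/k}. \]
Both functions are continuous and increasing, and $g(t)\leq g_*(t)\leq\min\{e^t,e(1+t)\}$. Put
\[ A_p=\int_0^\infty e^{-t}g(t/p)^p\dd t=p+\Big(\frac ep\Big)^p\int_p^\infty t^pe^{-t}\dd t,\qquad B_p=\int_0^\infty e^{-t}g_*(t/p)^p\dd t. \]
In particular $A_1=3$ and $A_2=9/2$.

\begin{theorem}\label{thm_walk}
Suppose that \eqref{eq_G} holds, together with (A1) or (A2). Then for every non-increasing sequence $d_n\geq0$
\[ \E\Big[\sup_{n\geq0}d_nG(S_n)\Big]\leq A_p\sup_\tau\E[d_\tau G(S_\tau);\tau<\infty]. \]
The constant $A_p$ is best possible within each of the following two classes.
\begin{enumerate}[label=(\roman*)]
\item The steps are iid, $\B=\R$, $G(x)=(x^+)^p$, and $(d_n)$ is any non-increasing sequence.
\item The steps are iid, $\B=\R^3$, $d_n\equiv1$, and $G=f^p$ for any sublinear $f\geq0$.
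\end{enumerate}
\end{theorem}

Some assumption on the steps is needed. Let $\xi_1,\ldots,\xi_N$ be independent, with $\xi_n$ equal to $2^{n-1}$ or $-2^N$ with probability $1/2$ each, and let all later steps vanish. For $Y_n=S_n^+$ we get $\E[M]=N/2$ and $V\leq1$. So even for independent steps, a general inequality has to involve more than the value at time $0$. We use the largest value of a restarted problem,
\[ U_p=\sup_{m\geq0}\ \sup_{\tau\geq m}\Big\|\E\big[((S_\tau-S_m)^+)^p\one_{\{\tau<\infty\}}\,\big|\,\mathcal{F}_m\big]\Big\|_\infty. \]
For iid steps, with or without a horizon, this is just $V$ for the reward $(S_n^+)^p$.

\begin{theorem}\label{thm_dep}
Let $\xi_1,\xi_2,\ldots$ be arbitrary real random variables and let $p\geq1$. Then
\[ \E\Big[\sup_{n\geq0}(S_n^+)^p\Big]\leq B_p\,U_p. \]
The constant $B_p$ is best possible, even for independent steps and a finite horizon. Moreover
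\begin{equation}\label{eq_B1}
B_1=2+\log4-\sum_{k=2}^\infty\frac{k+1}{k(k-1)}\Big(\frac{k}{k+1}\Big)^{k^2}=3.0237\ldots
\end{equation}
\end{theorem}

The two inequalities follow by inserting Lemmas \ref{lem_thin} and \ref{lem_split} into \eqref{eq_clock}. Optimality is shown in Lemmas \ref{lem_sharp1} and \ref{lem_sharp2} for Theorem \ref{thm_walk}, and in Lemma \ref{lem_sharp3} for Theorem \ref{thm_dep}. Formula \eqref{eq_B1} is Lemma \ref{lem_B1}.

The constants have a simple interpretation, which we give for $p=1$. A gambler can follow $Z$ up to time $t$, but survives only with probability $e^{-t}$. This gives $m_\beta(t)\leq e^tV$, which is useless in \eqref{eq_clock}. One remedy is to cut $[0,t]$ into $k$ equal pieces and to charge each piece to a restarted gambler. This gives the factor $ke^{t/k}$. For a random walk there is a finer remedy. The gambler takes only a random fraction $1/r$ of the blocks from the real walk, and simulates the others at no risk. By convexity the real blocks carry, on average, at least the fraction $1/r$ of the reward, in whichever direction that reward is earned. This gives the factor $re^{t/r}$ for every real $r\geq1$. The gap between $3$ and $3.0237\ldots$ is the cost of restricting $r$ to the integers.

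Since $A_p>p$, there is no constant that works for all convex $G$. We also stress that optimality is asserted for the classes named in the theorems. We do not claim it under (A2), for one prescribed discount sequence such as a fixed horizon on the line, or for undiscounted walks in the plane.

\begin{remark}
The inequality of Theorem \ref{thm_walk} also holds for $d(t)G(X_t)$, where $X$ is a L\'evy process and $d\geq0$ is right-continuous and non-increasing. Indeed, apply the theorem on the grid of mesh $2^{-k}$. Every stopping time for the grid is a stopping time for $X$, and by right continuity the suprema over the grids increase to the full supremum.
\end{remark}

\section{Remaining proofs}\label{sec_proofs}

The first three lemmas give the upper bounds. In them $\beta$ is fixed, and none of the estimates depends on it. We use the convention $0\cdot\infty=0$.

\begin{lemma}\label{lem_growth}
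Let $\alpha\in(0,1]$ and let $\phi:\mathcal{Z}\to[0,\infty]$ be a Borel function with
\begin{equation}\label{eq_drift}
K\phi\leq(1-h+\alpha h)\phi.
\end{equation}
Then $\mathbf{E}_z[\phi(Z_t)]\leq e^{\alpha t}\phi(z)$ for all $z$ and $t$.
\end{lemma}

\begin{proof}
Let $\phi_j(t,z)$ be the expectation of $\phi(Z_t)$, given $Z_0=z$, on the event that $Z$ has fewer than $j$ jumps in $[0,t]$. Then $\phi_0=0$. Suppose that $\phi_j(t,\cdot)\leq e^{\alpha t}\phi$ for all $t$. Condition \eqref{eq_drift} says that $K\phi/h\leq(q+\alpha)\phi$. Conditioning on the first jump and writing $q=q(z)$, we get
\[ \phi_{j+1}(t,z)\leq\phi(z)\Big(e^{-qt}+\int_0^te^{-qa}(q+\alpha)e^{\alpha(t-a)}\dd a\Big)=e^{\alpha t}\phi(z). \]
The bound thus holds for all $j$, and we let $j\to\infty$.
\end{proof}

The next lemma is the main step. Its inequality \eqref{eq_lower} is a form of the familiar random subset bound for fractionally subadditive functions (see e.g. \cite{Feige09}). The point is that the same random deletion, applied to the value function, lowers the growth rate in Lemma \ref{lem_growth} from $1$ to $\alpha$.

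\begin{lemma}\label{lem_thin}
Under the assumptions of Theorem \ref{thm_walk}, $m_\beta(t)\leq g(t/p)^p\,V$ for all $t\geq0$.
\end{lemma}

\begin{proof}
By independence $\widehat F(w)=v(|w|,s(w))$, where
\[ v(n,x)=\sup_{\tau\geq n}\E[d_\tau G(x+S_\tau-S_n);\tau<\infty] \]
and $\tau$ runs over the stopping times determined by $\xi_{n+1},\xi_{n+2},\ldots$. We have $v(0,0)=V$ and $v(n,x)\geq d_nG(x)$. For any such $\tau$, inequality \eqref{eq_exc} (for a translate of $G$) gives
\begin{equation}\label{eq_v_exc}
\E[v(\tau,x+S_\tau-S_n);\tau<\infty]\leq v(n,x).
\end{equation}
We also claim that
\begin{equation}\label{eq_v_mon}
v(n+1,x)\leq v(n,x).
\end{equation}
Under (A1) this follows by shifting the steps, because $(d_n)$ is non-increasing. Under (A2), the function $v(n+1,\cdot)$ is a supremum of convex functions, each lower semicontinuous by Fatou's lemma. Jensen's inequality and \eqref{eq_v_exc} then give $v(n+1,x)\leq\E[v(n+1,x+\xi_{n+1})]\leq v(n,x)$.

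Fix $\alpha\in(0,1]$. Let $\eps_1,\eps_2,\ldots$ be iid Bernoulli variables with mean $\alpha$, independent of everything else, and let $\E^\eps$ denote the average over them. For $z=(w_1,\ldots,w_j)$ put $n=|\bar z|$ and
\[ x_\eps=\sum_{i=1}^j\eps_is(w_i),\qquad\phi(z)=\E^\eps[v(n,x_\eps)]. \]
Then $\phi(o)=V$. By \eqref{eq_G},
\begin{equation}\label{eq_lower}
\phi(z)\geq d_n\E^\eps[G(x_\eps)]\geq d_nG(\alpha s(\bar z))\geq\alpha^pF(\bar z).
\end{equation}

To verify \eqref{eq_drift}, we average over the label $\eps_{j+1}$ of the new block:
\begin{align*}
K\phi(z)&=(1-\alpha)\,\E^\eps\Big[\beta\,\E_{\bar z}[v(R,x_\eps);R<\infty]\Big]\\
&\qquad+\alpha\,\E^\eps\Big[\beta\,\E_{\bar z}[v(R,x_\eps+S_R-S_n);R<\infty]\Big].
\end{align*}
By \eqref{eq_v_mon} and $\beta\,\P_{\bar z}(R<\infty)=1-h(z)$, the first term is at most $(1-\alpha)(1-h(z))\phi(z)$. For fixed $z$, the time $R$ is a stopping time determined by $\xi_{n+1},\xi_{n+2},\ldots$. So \eqref{eq_v_exc} applies with $x=x_\eps$, and the second term is at most $\alpha\phi(z)$. As $(1-\alpha)(1-h)+\alpha=1-h+\alpha h$, this is \eqref{eq_drift}.

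Lemma \ref{lem_growth} and \eqref{eq_lower} now yield $m_\beta(t)\leq\alpha^{-p}e^{\alpha t}V$. With $r=1/\alpha$ the right hand side is $(re^{t/(pr)})^pV$, and it remains to minimise over $r\geq1$.
\end{proof}

For dependent steps we iterate a conditional bound, as in the proof of the John--Nirenberg inequality \cite{JN61}, but we do so on the clock of $Z$. This avoids any loss from overshoots.

\begin{lemma}\label{lem_split}
Let the steps be real and $Y_n=(S_n^+)^p$. Then $m_\beta(t)\leq g_*(t/p)^p\,U_p$ for all $t\geq0$.
\end{lemma}

\begin{proof}
For $x\in\R$ let $H^x(w)=((s(w)-x)^+)^p$, and put $u(w)=\widehat{H^x}(w)\big|_{x=s(w)}$. The functions $H^x_k(w)$ from \eqref{eq_rec} are jointly Borel in $(x,w)$, so $u$ is Borel. For fixed $m$ and $k$, backward induction shows that the stopping time
\[ \tau=\min\{n\geq m:H^{S_m}(\xi_{1:n})=H^{S_m}_{m+k-n}(\xi_{1:n})\}\leq m+k \]
satisfies $\E[((S_\tau-S_m)^+)^p\,|\,\mathcal{F}_m]=H_k^{S_m}(\xi_{1:m})$. Letting $k\to\infty$, we see that almost surely $u(\xi_{1:m})\leq U_p$ for all $m$.

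Start $Z$ at $o$. By Lemma \ref{lem_clock}, $u(\bar Z_T)\leq U_p$ a.s. The time $T$ is independent of $Z$ and has a positive density, while $Z$ is right-continuous and piecewise constant. Hence almost surely
\begin{equation}\label{eq_u}
u(\bar Z_a)\leq U_p\quad\text{for all $a\geq0$.}
\end{equation}

By \eqref{eq_exc}, the function $\phi(z)=\widehat{H^x}(\bar z)$ satisfies $K\phi\leq\phi$. Lemma \ref{lem_growth} with $\alpha=1$ gives $\mathbf{E}_z[H^x(\bar Z_b)]\leq e^b\,\widehat{H^x}(\bar z)$ for all $x$, $z$ and $b\geq0$. The process $X_t=s(\bar Z_t)$ starts at $0$ and is non-decreasing, because each new block leads to a record. Taking $x=s(\bar z)$ and using the Markov property and \eqref{eq_u}, we obtain
\[ \mathbf{E}_o[(X_{a+b}-X_a)^p]\leq e^b\,U_p\quad\text{for all $a,b\geq0$.} \]
Now cut $[0,t]$ into $k$ equal intervals. Minkowski's inequality gives
\[ m_\beta(t)=\mathbf{E}_o[X_t^p]\leq\big(ke^{t/(pk)}\big)^p\,U_p, \]
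and we minimise over $k$.
\end{proof}

The next three lemmas prove optimality. They use walks that climb until a rare large fall, the same device that is used for the lower bounds in \cite{KLN26}. Fix $\delta>0$ and put $t_n=n\delta/p$. Each step is independently \emph{good} with probability $e^{-\delta}$ and \emph{bad} otherwise. Let $L$ be the number of good steps before the first bad one. Then
\[ \Lambda_n=e^{n\delta}\one_{\{n\leq L\}} \]
is a non-negative martingale with mean one, so $\E[\Lambda_\tau;\tau<\infty]\leq1$ for every stopping time $\tau$. For $\gamma\in\{g,g_*\}$ we have $\gamma(t_n)^p\leq e^{n\delta}$. Since $L$ has the law of $\lfloor T/\delta\rfloor$, Fatou's lemma gives
\begin{equation}\label{eq_limit}
\liminf_{\delta\downarrow0}\E[\gamma(t_L)^p;L\geq1]\geq\int_0^\infty e^{-t}\gamma(t/p)^p\dd t.
\end{equation}

\begin{lemma}\label{lem_sharp1}
The constant $A_p$ cannot be lowered in class (i) of Theorem \ref{thm_walk}.
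\end{lemma}

\begin{proof}
Fix $N\geq1$. Let good steps equal $1$ and bad steps equal $-N$. Put $d_n=(g(t_n)/n)^p$ for $1\leq n\leq N$, $d_0=d_1$, and $d_n=0$ for $n>N$. This sequence is non-increasing because $g(t)/t$ is. Then
\[ Y_n=g(t_n)^p\,\one_{\{1\leq n\leq L\wedge N\}}\leq\Lambda_n. \]
Hence $V\leq1$, while $\E[M]=\E[g(t_{L\wedge N})^p;L\geq1]$. Let $N\to\infty$ and use \eqref{eq_limit}.
\end{proof}

Without discounting, the profile $g$ has to be produced by $f$. We use the identity
\begin{equation}\label{eq_tangent}
g(t)=\max_{0\leq\theta\leq1}e^\theta(t+1-\theta),
\end{equation}
in which the maximum is attained at $\theta=t\wedge1$. One coordinate of the walk will play the role of $t$. The other two will produce a sublinear quantity that stays close to the constant $1$.

\begin{lemma}\label{lem_sharp2}
The constant $A_p$ cannot be lowered in class (ii) of Theorem \ref{thm_walk}.
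\end{lemma}

\begin{proof}
Fix an integer $m\geq2$. A bad step equals $(-m,0,0)$. A good step equals $(t_1,m^\kappa,m^{2\kappa})$, where its label $\kappa$ is drawn independently and uniformly from $\{1,\ldots,m\}$. For $x\in\R^3$ put $\lambda_k(x)=2m^{-k}x_2-m^{-2k}x_3$ and
\begin{equation}\label{eq_f}
f(x)=\max_{1\leq k\leq m}\ \max_{0\leq\theta\leq1}\Big(e^\theta\big(x_1+(1-\theta)\lambda_k(x)\big)\Big)^+.
\end{equation}
This function is non-negative, continuous and sublinear. Let $Y_n=f(S_n)^p$.

On a good step with label $\kappa$, the form $\lambda_k$ takes the value $2r-r^2$ with $r=m^{\kappa-k}$. This value is $1$ if $\kappa=k$, lies in $[0,2/m]$ if $\kappa<k$, and is at most $0$ if $\kappa>k$. Let $1\leq n\leq L$. Choosing for $k$ the largest label seen so far shows that $\max_k\lambda_k(S_n)\geq1$. So $f(S_n)\geq g(t_n)$ by \eqref{eq_tangent}, and therefore
\begin{equation}\label{eq_M_lower}
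\E[M]\geq\E[g(t_L)^p;L\geq1].
\end{equation}
If the first $L$ labels are distinct, then also $\max_k\lambda_k(S_n)\leq1+2n/m$. Since $e^\theta(1-\theta)\leq1$, in that case
\begin{equation}\label{eq_f_upper}
f(S_n)\leq g(t_n)+2n/m\quad\text{for $n\leq L$.}
\end{equation}

We also need a bound that is always valid. Each linear form in \eqref{eq_f} is at most $c=g(t_1)$ on a good step and at most $-m$ on a bad step. Choose $m_0$ with $ce^{-\delta}<m_0(1-e^{-\delta})$. Let $D$ be the supremum of the real walk that moves by $c$ at good steps and by $-m_0$ at bad steps. This walk has bounded steps and negative drift, so $\E[D^p]<\infty$, and it does not involve $m$. For $m\geq m_0$ we have
\begin{equation}\label{eq_dom}
f(S_n)\leq D\quad\text{for all $n$},\qquad f(S_n)\leq(D-m+m_0)^+\quad\text{for $n>L$}.
\end{equation}

Put $\Delta_m=\sup_n(Y_n-\Lambda_n)^+$, so that $\Delta_m\leq D^p$. Keep $\delta$ fixed and let $m\to\infty$. With probability tending to one, the first $L$ labels are distinct and $D\leq m-m_0$. On that event \eqref{eq_f_upper} and \eqref{eq_dom} give
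\[ \Delta_m\leq\max_{n\leq L}\big((g(t_n)+2n/m)^p-g(t_n)^p\big), \]
and the right hand side tends to $0$. So $\Delta_m\to0$ in probability, and $\E[\Delta_m]\to0$ by domination. Finally $V\leq1+\E[\Delta_m]$. Together with \eqref{eq_M_lower} and \eqref{eq_limit} this proves the lemma.
\end{proof}

\begin{lemma}\label{lem_sharp3}
The constant $B_p$ in Theorem \ref{thm_dep} cannot be lowered for independent steps and a finite horizon.
\end{lemma}

\begin{proof}
Convexity of the exponential function gives $(k+l)e^{(a+b)/(k+l)}\leq ke^{a/k}+le^{b/l}$. Hence
\begin{equation}\label{eq_subadd}
g_*(a+b)\leq g_*(a)+g_*(b)\quad\text{for all $a,b\geq0$.}
\end{equation}
Put $y_0=0$ and $y_n=g_*(t_n)$ for $n\geq1$, and fix $N$. For $n\leq N$ let $\xi_n=y_n-y_{n-1}$ if step $n$ is good and $\xi_n=-y_N$ if it is bad. Let $\xi_n=0$ for $n>N$.

Take $m<n\leq N$. If one of the steps $m+1,\ldots,n$ is bad then $S_n\leq S_m$. Otherwise $S_n-S_m=y_n-y_m\leq y_{n-m}$ by \eqref{eq_subadd}. Thus
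\[ ((S_n-S_m)^+)^p\leq e^{(n-m)\delta}\,\one_{\{\text{steps $m+1,\ldots,n$ are good}\}}. \]
The right hand side is a martingale in $n\geq m$ that starts at $1$, so $U_p\leq1$. On the other hand $\E[M]\geq\E[g_*(t_{L\wedge N})^p;L\geq1]$. Let $N\to\infty$ and use \eqref{eq_limit}.
\end{proof}

\begin{lemma}\label{lem_B1}
Formula \eqref{eq_B1} holds.
\end{lemma}

\begin{proof}
We have $B_1=\E[g_*(T)]$ and $g_*\geq1$, and $\P(g_*(T)>x)=\min_{k\geq1}(k/x)^k$ for $x\geq1$. Put $x_0=1$ and $x_k=(k+1)^{k+1}/k^k$. On $[x_{k-1},x_k]$ the minimum is attained at $k$. With $b_k=x_k(k/x_k)^k=(k+1)(k/(k+1))^{k^2}$, integrating the tail gives
\[ B_1=1+\log4+\sum_{k=2}^\infty\frac{b_{k-1}-b_k}{k-1}. \]
Now sum by parts and use $b_1=1$.
\end{proof}

\section{Some examples}\label{sec_exam}

We take $p=1$ throughout this section.

\medskip\noindent\emph{Normed sums.} For any random walk and any non-decreasing sequence $a_n>0$, Theorem \ref{thm_walk} gives
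\[ \E\Big[\sup_{n\geq1}\frac{\|S_n\|}{a_n}\Big]\leq3\sup_{\tau\geq1}\E\Big[\frac{\|S_\tau\|}{a_\tau};\tau<\infty\Big]. \]
On the line the same holds with $S_n^+$ in place of $\|S_n\|$, and then $3$ is optimal. In particular the two sides are always finite or infinite together. Statements of this kind go back to Davis \cite{Davis71} and McCabe and Shepp \cite{MS70} for $a_n=n$, and Klass \cite{Klass74} treats centred steps and a wide class of sequences $a_n$.

\medskip\noindent\emph{The best of several walks.} Let $(S^1,\ldots,S^k)$ be a random walk in $\R^k$, whose coordinates may be dependent, and let $Y_n=(\max_iS_n^i)^+$. Write $c_k$ for the best constant in \eqref{eq_main} over all such walks. It is non-decreasing in $k$, and Theorem \ref{thm_walk} gives $c_k\leq3$. In fact
\[ \lim_{k\to\infty}c_k=3. \]
To see this, restrict $\theta$ in \eqref{eq_f} to a finite dyadic grid. The resulting linear forms, applied to $S_n$, are finitely many real random walks. The restriction cannot increase $V$, and $\E[M]$ converges to its original value as the grid is refined, by monotone convergence. So the constant $e$ for one walk does not extend to many walks, but the loss is bounded however many there are.

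\medskip\noindent\emph{Subadditive processes.} Let $\eta_1,\eta_2,\ldots$ be iid in any measurable space. Let $\Phi$ be a measurable real function of finite sequences, zero on the empty sequence, with
\[ \Phi(ww')\leq\Phi(w)+\Phi(w'). \]
Examples are the logarithm of the norm of a product of invertible matrices, the distance travelled by a random walk on a group, and the number of distinct values in a sample. In each of them one may subtract a fixed cost per observation. We claim that
\begin{equation}\label{eq_sub}
\E\Big[\sup_{n\geq0}\Phi(\eta_{1:n})^+\Big]\leq B_1\sup_\tau\E[\Phi(\eta_{1:\tau})^+;\tau<\infty],
\end{equation}
where $\tau$ runs over the stopping times of $\eta$. Indeed, put $S_n=\Phi(\eta_{1:n})$. For $\tau\geq m$ we have $(S_\tau-S_m)^+\leq\Phi(\eta_{m+1:\tau})^+$. Given $\eta_{1:m}$, the time $\tau-m$ is a stopping time of the shifted sequence. Hence $U_1$ is at most the supremum on the right of \eqref{eq_sub}, and Theorem \ref{thm_dep} applies.

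The constant in \eqref{eq_sub} is again optimal. Let each $\eta_n$ be good or bad as in Section \ref{sec_proofs}. Put $\Phi(w)=g_*(t_{|w|})$ if $w$ is non-empty and all its letters are good, and $\Phi(w)=0$ otherwise. This function is subadditive by \eqref{eq_subadd}, and $\Phi(\eta_{1:n})\leq\Lambda_n$. Optimality follows from \eqref{eq_limit}.

\medskip\noindent\emph{Bounded rewards.} Finally, suppose in Theorem \ref{thm_walk} that $Y_n\leq1$ a.s. for all $n$ and that $V>0$. Lemmas \ref{lem_clock} and \ref{lem_thin} give $\E[M]\leq\Psi(V)$, where
\[ \Psi(v)=\int_0^\infty e^{-t}\min\{1,vg(t)\}\dd t=\begin{cases}v\big(3-e^{1-1/(ev)}\big)&\text{if $0<v\leq1/e$,}\\ v(1-\log v)&\text{if $1/e\leq v\leq1$.}\end{cases} \]
Replacing $g$ by $\min\{1,vg\}$ in the proof of Lemma \ref{lem_sharp1} shows that $\Psi(v)$ is exactly the supremum of $\E[M]$ subject to $V\leq v$. The expression $v(1-\log v)$ is the bound of Hill and Kertz \cite{HK83} for arbitrarily dependent $[0,1]$-valued rewards. So the random walk structure improves the gambler's worst case precisely when $v<1/e$.

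\end{document}
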